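\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the LDP for MH chains]{A short proof of the large deviation
principle for Metropolis-Hastings chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F10; secondary 60J05, 65C05}
\keywords{Large deviations, empirical measure, Metropolis-Hastings, relative entropy}

\begin{abstract}
The accuracy of a Markov chain Monte Carlo method is governed by the empirical measure of
its chain. Milinanni and Nyquist proved a large deviation principle for this measure in the
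case of the Metropolis-Hastings algorithm on a continuous state space, where rejected
proposals put the chain outside the classical theory. We give a short, self-contained proof
of their theorem. The main step is the lower bound, for which we restart the controlled chain
a fixed number of times. Chebyshev's inequality then takes the place of ergodic theory, the
restarts cost only a polynomial factor, and all starting points are treated at once. Singular
measures are handled by a single explicit smoothing.
\end{abstract}

\maketitle

\section{Introduction}

Markov chain Monte Carlo methods estimate integrals against a target distribution $\pi$ by
time averages along a Markov chain, that is, by integrals against its empirical measure. A
large deviation principle (LDP) for the empirical measure gives the exponential rate at which
a poor estimate becomes unlikely, and so provides a way of comparing samplers; see, e.g.,
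\cite{DLPD12,Bie16}. For the Metropolis-Hastings (MH) algorithm \cite{MRRTT53,Has70} on a
subset of $\bR^d$, the LDP was established by Milinanni and Nyquist \cite{MN24}. Their
theorem has since been applied to the independence sampler and the Metropolis-adjusted
Langevin algorithm \cite{MN24b}, and to the tuning of proposals \cite{Mil24}. The purpose of
this paper is to give it a short proof.

The difficulty lies in the lower bound. An MH chain stays where it is when a proposal is
rejected, so its kernel has an atom at the current state. The transitivity conditions of the
classical theory \cite{DV75,DV76,DE97,BD19} then fail, and singular measures can have finite
rate. The recent weak LDP of Daures \cite{Dau26} does not apply either, since it requires a
transition density. The proof in \cite{MN24} starts from the stochastic control
representation of Laplace functionals. It splits the rate function along the Lebesgue
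decomposition, and approximates the singular part by uniform distributions on small balls
around an i.i.d.\ sample. It then mixes with $\pi$ to make the controlled chain ergodic,
applies the $L^1$ and pointwise ergodic theorems, and finally extends the bound from almost
every starting point to all of them.

We replace this by two short steps. First, each point $z$ of the singular part is spread over
a neighbourhood on which the rejection probability is almost as large as at $z$
(Lemma~\ref{lem:smooth}). Second, for an absolutely continuous measure $\mu$, we take
\emph{any} kernel that preserves $\mu$ and restart the corresponding chain from $\mu$ at $k$
evenly spaced times, where $k$ does not grow with the time horizon $n$
(Lemma~\ref{lem:restart}). The $k$ blocks are independent, so the empirical measure
concentrates by Chebyshev's inequality. The MH chain can imitate the restarts at a total cost
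of $n^{-k}$, and the first restart erases the starting point. No ergodic theorem,
minorization condition, optimal kernel or control representation is needed. We also prove
the upper bound in full, so that the only tools taken from the literature are basic facts
about weak convergence and relative entropy.

Several ingredients are borrowed. The reduction to absolutely continuous measures is the
strategy of \cite{MN24}, as is the observation that a kernel of finite cost must leave the
singular part at rest. Lower bounds at absolutely continuous measures are known for general
irreducible chains \cite{dA88,Jai90,LW09,dA22}, so our contribution in
Lemma~\ref{lem:restart} is the proof and not the statement. Changing the measure goes back,
in this context, to \cite{DV75,DV76}. Concatenating independent blocks is a familiar way to
approximate a stationary process by ergodic ones (see \cite{RS15}), and paths are also cut
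and glued in the subadditive method \cite{DZ98,Dau26}. What shortens the argument here is
that the number of blocks is fixed, rather than their length. The upper bound is the standard
one: it combines the Lyapunov estimate of \cite{DV76} with the entropy argument of
\cite{DE97,BD19}, which we apply to conditioned laws in the manner of \cite{Csi84}.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:ass} lists the assumptions. The
theorem is stated in Section~\ref{sec:main}. The upper and lower bounds are proved in
Sections~\ref{sec:upper} and~\ref{sec:lower}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}
The state space $S\subseteq\bR^d$ is Polish in its relative topology, and $\lambda$ (or $dy$)
is Lebesgue measure on $S$. The set $\calP(S)$ of Borel probability measures carries the
topology of weak convergence, written $\Rightarrow$. This topology is metrized by the
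L\'evy-Prohorov metric $d_{LP}$, whose open balls we denote by $B_\delta(\mu)$. We write
$\mu(f)=\int f\,d\mu$. For a transition kernel $q$, we let $\mu\otimes q$ be the measure
$\mu(dx)q(x,dy)$ on $S^2$ and $\mu q$ its second marginal. The set of $\gamma\in\calP(S^2)$
with both marginals equal to $\mu$ is denoted by $A(\mu)$.

The relative entropy $R(\alpha\|\beta)$ equals $\int\log\frac{d\alpha}{d\beta}\,d\alpha$ if
$\alpha\ll\beta$, and $+\infty$ otherwise. On a Polish space,
\begin{equation}\label{eq:DV}
R(\alpha\|\beta)=\sup_g\,\{\alpha(g)-\log\beta(e^g)\},
\end{equation}
where $g$ may range over either the bounded continuous or the bounded measurable functions
\cite[Lemma 1.4.3]{DE97}. Hence $R$ is jointly lower semi-continuous, and jointly convex in
the sense that $R(\bE\alpha\|\bE\beta)\le\bE R(\alpha\|\beta)$ for random probability
measures $\alpha,\beta$. Taking $g=\mathbf 1_E\log(1/\beta(E))$, for which $\beta(e^g)\le2$,
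gives
\begin{equation}\label{eq:entineq}
\alpha(E)\log\frac1{\beta(E)}\le R(\alpha\|\beta)+\log2
\end{equation}
for every Borel set $E$ with $\alpha(E)>0$. (If $\beta(E)=0$, both sides are infinite.) We
also use the chain rule \cite[Theorem 2.6]{BD19}. If $Q$ and $P$ are laws of
$(X_0,\dots,X_n)$ that agree on $X_0$, and $Q_i,P_i$ are the conditional laws of $X_i$ given
$X_0,\dots,X_{i-1}$, then
\begin{equation}\label{eq:chain}
R(Q\|P)=\sum_{i=1}^n\bE_Q\big[R(Q_i\|P_i)\big].
\end{equation}

\subsection{Large deviations for empirical measures}
For a Markov chain $\{X_i\}_{i\ge0}$ on $S$, let $\bP_x$ be its law when $X_0=x$, and set
$L^n=\frac1n\sum_{i=0}^{n-1}\delta_{X_i}$. The sequence $\{L^n\}$ satisfies the LDP under
$\bP_x$, with speed $n$ and rate function $I:\calP(S)\to[0,\infty]$, if $I$ has compact
sub-level sets and
\begin{align}
\limsup_{n\to\infty}\frac1n\log\bP_x(L^n\in C)&\le-\inf_CI
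&&\text{for closed }C\subseteq\calP(S),\label{eq:upper}\\
\liminf_{n\to\infty}\frac1n\log\bP_x(L^n\in G)&\ge-\inf_GI
&&\text{for open }G\subseteq\calP(S).\label{eq:lower}
\end{align}

\subsection{Metropolis-Hastings algorithm}
Let $\pi(x)$ be the target density and $J(y|x)$ the proposal density; we use the same symbols
for the corresponding measures. From the state $x$, the algorithm draws $y$ from $J(\cdot|x)$
and moves there with probability
\[
\varpi(x,y)=\min\Big\{1,\frac{\pi(y)J(x|y)}{\pi(x)J(y|x)}\Big\},
\]
read as $1$ when the denominator vanishes. Otherwise it stays at $x$. The MH chain therefore
has the transition kernel
\begin{equation}\label{eq:K}
K(x,dy)=a(x,y)\,dy+r(x)\,\delta_x(dy),
\end{equation}
where $a(x,y)=\varpi(x,y)J(y|x)$ and $r(x)=\int_S(1-\varpi(x,y))J(y|x)\,dy$.

\section{Assumptions}\label{sec:ass}

We work under the hypotheses of \cite[Section 3]{MN24}.
\begin{enumerate}[label=(A.\arabic*)]
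\item\label{A1} The measure $\pi$ is equivalent to $\lambda$, has a continuous density, and
has support $S$.
\item\label{A2} The density $J(y|x)$ is continuous, bounded and strictly positive on $S^2$.
\item\label{A3} There is a measurable $U:S\to[0,\infty)$, bounded on compact sets, such that
\[
c(x)=U(x)-\log\int_Se^{U(y)}K(x,dy)
\]
is bounded below and each set $\{c\le M\}$, $M<\infty$, is relatively compact in $S$.
\end{enumerate}

\begin{remark}
Full support is automatic when $S$ is open, as in the journal version of \cite{MN24}. The
arXiv version allows other sets $S$ and records full support just after its list of
assumptions. Our formulation covers both. The condition cannot be dropped: take
$S=[0,1]\cup\{2\}$, $J\equiv1$, $\pi\equiv1$ on $[0,1]$ and $\pi(2)=2$. Then
\eqref{eq:rate} below gives $I(\delta_2)=\log2$, although the chain started at $0$ never
visits the isolated point $2$.
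\end{remark}

Apart from the support of $\pi$, Assumptions \ref{A1}--\ref{A2} enter only through the next
lemma.

\begin{lemma}\label{lem:K}
For every $x\in S$, $a(x,y)>0$ for $\lambda$-a.e.\ $y$. The function $r$ is lower
semi-continuous, and $\mu_j\Rightarrow\mu$ implies $\mu_j\otimes K\Rightarrow\mu\otimes K$.
\end{lemma}

\begin{proof}
For $\lambda$-a.e.\ $y$ we have $\pi(y)>0$, and for such $y$ the function
\[
x\mapsto\varpi(x,y)=\frac{\pi(y)J(x|y)}{\max\{\pi(y)J(x|y),\,\pi(x)J(y|x)\}}
\]
is positive and continuous on $S$. This gives the first claim. By Fatou's lemma, $r$ is lower
semi-continuous, and so is
\[
x\mapsto\int_S\phi(x,y)K(x,dy)
=\int_S\big[\varpi(x,y)\phi(x,y)+(1-\varpi(x,y))\phi(x,x)\big]J(y|x)\,dy
\]
for every non-negative $\phi\in C_b(S^2)$. Applying this to $\|\phi\|_\infty\pm\phi$ shows
that the last map is continuous for every $\phi\in C_b(S^2)$, which gives the third claim.
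\end{proof}

\section{Large deviations for Metropolis-Hastings chains}\label{sec:main}

\begin{theorem}[{\cite[Theorem 4.1]{MN24}}]\label{thm:main}
Assume \ref{A1}--\ref{A3}. For every $x\in S$, the empirical measures $\{L^n\}$ of the MH
chain satisfy the LDP under $\bP_x$, with speed $n$ and rate function
\begin{equation}\label{eq:rate}
I(\mu)=\inf_{\gamma\in A(\mu)}R(\gamma\|\mu\otimes K).
\end{equation}
\end{theorem}

The bounds \eqref{eq:upper} and \eqref{eq:lower} follow from Propositions~\ref{prop:upper}
and~\ref{prop:lower}. Compactness of the sub-level sets of $I$ is a by-product, which we
record at the end of Section~\ref{sec:lower}.

For the lower bound it is convenient to express $I$ through kernels. Disintegrating
$\gamma=\mu\otimes q$ and using \eqref{eq:chain}, we get
\begin{equation}\label{eq:H}
I(\mu)=\inf_{q:\,\mu q=\mu}H(\mu,q),\qquad
H(\mu,q)=\int_SR\big(q(x,\cdot)\|K(x,\cdot)\big)\,\mu(dx).
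\end{equation}
We use the notation $H(\mu,q)$ for sub-probability measures $\mu$ as well.

\begin{remark}
Proposition~\ref{prop:upper} also gives \eqref{eq:upper} for moving starting points $x_n$
with $U(x_n)=o(n)$, for instance when the $x_n$ lie in a compact set. In Section 5 of the
arXiv version of \cite{MN24}, the upper bound is stated for arbitrary $x_n$. This is not part
of Theorem~\ref{thm:main}, and some restriction is necessary. Let $S=\bR$, $\pi=N(0,1)$ and
$J(\cdot|x)=N(x/2,3/4)$. No proposal is rejected, and \ref{A3} holds with $U(x)=x^2/4$, for
which $c(x)=3x^2/20+\text{const}$. Started from $x_n=4^n$, the measure $L^n$ lies in the
closed set $C=\{\nu:\nu([1,\infty))=1\}$ with probability tending to $1$. However,
$\inf_CI>0$, because the infimum is attained and $I(\nu)\ge R(\nu\|\nu K)>0$ for $\nu\in C$.
\end{remark}

\section{Large deviation upper bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
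Assume \ref{A1}--\ref{A3}. If $C\subseteq\calP(S)$ is closed and $t<\inf_CI$, then there is
an $m<\infty$ such that
\[
\bP_x(L^n\in C)\le\big(m+e^{U(x)}\big)e^{-nt}\qquad\text{for all }x\in S,\ n\ge m.
\]
\end{proposition}

The proof combines exponential tightness with a bound for small balls.

\begin{lemma}\label{lem:tight}
For every $t\in\bR$ there is a compact set $\Gamma_t\subseteq\calP(S)$ such that
$\bP_x(L^n\notin\Gamma_t)\le e^{U(x)-nt}$ for all $x$ and $n$.
\end{lemma}

\begin{proof}
By the definition of $c$, the process $\exp\{U(X_n)+\sum_{i<n}c(X_i)\}$ is a martingale with
mean $e^{U(x)}$. Since $U\ge0$, Markov's inequality gives
$\bP_x(L^n(c)>t)\le e^{U(x)-nt}$. Choose $c_0\ge0$ with $c\ge-c_0$. If $\nu(c)\le t$, then
$\nu(c>M)\le(t+c_0)/(M+c_0)$ for all $M>0$. By \ref{A3}, the set $\{\nu:\nu(c)\le t\}$ is
thus tight. By Prohorov's theorem, we can take $\Gamma_t$ to be its closure.
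\end{proof}

\begin{lemma}\label{lem:local}
If $t<I(\mu)$, there is a $\delta>0$ such that $\bP_x(L^n\in B_\delta(\mu))\le e^{-nt}$ for
all $x\in S$ and $n\ge1/\delta$.
\end{lemma}

\begin{proof}
Suppose not. Then for each $j\ge1$ there are $x=x_j$ and $n=n_j\ge j$ such that
$\bP_x(L^n\in B_{1/j}(\mu))>e^{-nt}$. Let $P$ be the law of $(X_0,\dots,X_n)$ under $\bP_x$,
and let $Q$ be $P$ conditioned on this event, so that $R(Q\|P)<nt$. With $Q_i$ as in
\eqref{eq:chain}, put
\[
\gamma_j=\frac1n\sum_{i=1}^n\bE_Q\big[\delta_{X_{i-1}}\otimes Q_i\big],\qquad
\mu_j=\bE_Q[L^n].
\]
The chain rule and joint convexity give
\[
t>\frac1n\sum_{i=1}^n
\bE_Q\big[R(\delta_{X_{i-1}}\otimes Q_i\,\|\,\delta_{X_{i-1}}\otimes K)\big]
\ge R(\gamma_j\|\mu_j\otimes K).
\]
Since $L^n\in B_{1/j}(\mu)$ $Q$-a.s., we have $\mu_j\Rightarrow\mu$. The first marginal of
$\gamma_j$ is $\mu_j$, and the second is $\mu_j+\frac1n\bE_Q[\delta_{X_n}-\delta_{X_0}]$, so
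both converge to $\mu$. Hence $\{\gamma_j\}$ is tight, and a subsequence converges to some
$\gamma\in A(\mu)$. Lemma~\ref{lem:K} and lower semi-continuity now give
$R(\gamma\|\mu\otimes K)\le t$, which contradicts $t<I(\mu)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Cover the compact set $C\cap\Gamma_t$ by finitely many of the balls from
Lemma~\ref{lem:local}. Take $m$ larger than their number and than the reciprocals of their
radii, and add the bound of Lemma~\ref{lem:tight}.
\end{proof}

\section{Large deviation lower bound}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Assume \ref{A1}--\ref{A2}. For every $x\in S$, every open $G\subseteq\calP(S)$ and every
$\mu\in G$,
\begin{equation}\label{eq:lowermu}
\liminf_{n\to\infty}\frac1n\log\bP_x(L^n\in G)\ge-I(\mu).
\end{equation}
\end{proposition}

We first show that it is enough to consider $\mu\ll\lambda$. The singular part of $\mu$ can
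be maintained only by rejecting forever, and doing so at a nearby point costs hardly more.

\begin{lemma}\label{lem:smooth}
If $I(\mu)<\infty$ and $\eps>0$, there is a $\mu'\in\calP(S)$ with $\mu'\ll\lambda$,
$d_{LP}(\mu',\mu)\le\eps$ and $I(\mu')\le I(\mu)+2\eps$.
\end{lemma}

\begin{proof}
Choose $q$ with $\mu q=\mu$ and $H(\mu,q)\le I(\mu)+\eps$. Choose also a $\lambda$-null Borel
set $N$ such that the restriction $\mu_0$ of $\mu$ to $S\setminus N$ is absolutely
continuous. For $\mu$-a.e.\ $x$ we have $q(x,\cdot)\ll K(x,\cdot)$, and so
$q(x,N\setminus\{x\})=0$ by \eqref{eq:K}. Therefore
\[
\mu(N)=\int_Sq(x,N)\,\mu(dx)=\int_Nq(x,\{x\})\,\mu(dx),
\]
which forces $q(x,\cdot)=\delta_x$ for $\mu$-a.e.\ $x\in N$. It follows that $\mu_0q=\mu_0$.
Moreover, since $R(\delta_x\|K(x,\cdot))=\log(1/r(x))$,
\begin{equation}\label{eq:split}
H(\mu,q)=H(\mu_0,q)+\int_N\log\frac1r\,d\mu .
\end{equation}
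In particular, $r>0$ $\mu$-a.e.\ on $N$. For $z$ with $r(z)>0$, the set
\[
V_z=\{y\in S:\ |y-z|<\eps,\ r(y)>e^{-\eps}r(z)\}
\]
contains $z$ and is open in $S$ by Lemma~\ref{lem:K}, so $\pi(V_z)>0$. Define
\[
\sigma=\int_N\pi(\,\cdot\mid V_z)\,\mu(dz),\qquad\mu'=\mu_0+\sigma;
\]
the integrand is measurable in $z$ by Fubini's theorem. Then $\mu'$ is an absolutely
continuous probability measure. It is obtained from $\mu$ by moving mass a distance less than
$\eps$, so $d_{LP}(\mu',\mu)\le\eps$.

Let $w=d\mu_0/d\mu'\in[0,1]$ and $q'(x,\cdot)=w(x)q(x,\cdot)+(1-w(x))\delta_x$. Then
$\mu'q'=\mu_0q+\sigma=\mu'$. By convexity of $R$, the definition of $V_z$ and
\eqref{eq:split},
\[
I(\mu')\le H(\mu',q')\le H(\mu_0,q)+\int_S\log\frac1r\,d\sigma\le H(\mu,q)+\eps.\qedhere
\]
\end{proof}

For $\mu\ll\lambda$ we would like to follow a kernel $q$ with $\mu q=\mu$. Such a kernel need
not be ergodic, and restarts make up for this. We keep their number fixed. With a number of
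order $n$ we would need quantitative lower bounds on $a$, whereas now positivity is enough.

\begin{lemma}\label{lem:restart}
The bound \eqref{eq:lowermu} holds when $\mu\ll\lambda$.
\end{lemma}

\begin{proof}
Let $h:S\to[0,\infty)$ be a density of $\mu$, and let $q$ satisfy $\mu q=\mu$ and
$H=H(\mu,q)<\infty$. (If there is no such $q$, there is nothing to prove.) By the definition
of the weak topology, there is a bounded continuous $f:S\to\bR^l$, for some $l$, such that
$\mu(f)=0$ and $\{\nu:|\nu(f)|<1\}\subseteq G$. Put $b=\sup|f|^2$ and fix an integer $k>b$.

For $n>k$, cut $\{1,\dots,n-1\}$ into $k$ non-empty intervals of length at most
$\lceil n/k\rceil$, and let $T$ be the set of their left endpoints. Define two laws $P$ and
$Q$ for $(X_0,\dots,X_{n-1})$ as follows. Under both, $X_0=x$, and at each time $i\in T$ the
state $X_i$ is drawn from $\mu$ independently of the past. At all other times, $P$ moves
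according to $K$ and $Q$ moves according to $q$. Under $Q$, the $k$ blocks are independent
and $X_i$ has law $\mu$ for every $i\ge1$. By \eqref{eq:chain},
\begin{equation}\label{eq:cost}
R(Q\|P)=(n-1-k)H\le nH.
\end{equation}
Consider the event
\[
E=\{|L^n(f)|<1\}\cap\bigcap_{i\in T}\{h(X_i)\le n\,a(X_{i-1},X_i)\}.
\]

We first show that $E$ is likely under $Q$. The sums of $f(X_i)$ over the $k$ blocks are
independent and centred, so
\[
Q\big(|L^n(f)|\ge1\big)\le\bE_Q\big[|L^n(f)|^2\big]
\le\frac{b\,(1+k\lceil n/k\rceil^2)}{n^2}\longrightarrow\frac bk
\qquad\text{as }n\to\infty.
\]
For $i\in T$, the pair $(X_{i-1},X_i)$ has law $\delta_x\otimes\mu$ or $\mu\otimes\mu$. These
two laws do not depend on $n$, and under each of them $a>0$ a.s., by Lemma~\ref{lem:K} and
$\mu\ll\lambda$. Each of the other $k$ conditions in $E$ therefore holds with probability
tending to $1$. Hence
\begin{equation}\label{eq:likely}
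\liminf_{n\to\infty}Q(E)\ge1-b/k>0.
\end{equation}

Next we compare $P$ with the MH chain. For every $z\in S$,
\[
\mathbf 1\{h(y)\le n\,a(z,y)\}\,\mu(dy)\le n\,a(z,y)\,dy\le n\,K(z,dy).
\]
Using this at the $k$ times in $T$, the only times at which $P$ and $\bP_x$ move differently,
we get $P(E)\le n^k\,\bP_x(E)\le n^k\,\bP_x(L^n\in G)$. By \eqref{eq:entineq} and
\eqref{eq:cost}, for all large $n$,
\[
-\log\bP_x(L^n\in G)\le k\log n+\log\frac1{P(E)}\le k\log n+\frac{nH+\log2}{Q(E)}.
\]
Dividing by $n$ and using \eqref{eq:likely}, we find that the left-hand side of
\eqref{eq:lowermu} is at least $-H/(1-b/k)$. Now let $k\to\infty$ and take the infimum over
$q$ in \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We may assume $I(\mu)<\infty$. For small $\eps$, the measure $\mu'$ of
Lemma~\ref{lem:smooth} lies in $G$. By Lemma~\ref{lem:restart}, the left-hand side of
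\eqref{eq:lowermu} is at least $-I(\mu')\ge-I(\mu)-2\eps$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:upper} and~\ref{prop:lower} give \eqref{eq:upper} and
\eqref{eq:lower}, so only the sub-level sets of $I$ remain. If $t<I(\mu)$, then
\eqref{eq:lower}, applied to the ball of Lemma~\ref{lem:local}, shows that $I\ge t$ on that
ball. Thus $I$ is lower semi-continuous. Applied to the complement of the set $\Gamma_{t+1}$
of Lemma~\ref{lem:tight}, \eqref{eq:lower} shows that $I\ge t+1$ there. Hence $\{I\le t\}$ is
a closed subset of the compact set $\Gamma_{t+1}$.
\end{proof}

\end{document}
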